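\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Morse theory and monodromies of \\ meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short topological proof of the concentration theorem of
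Nguyen and Takeuchi for Milnor fibers of meromorphic functions. It uses
neither perverse sheaves nor resolution of singularities, and it shows
that the monodromy is the identity on the integral cohomology outside
the middle degree. We also shorten the proof of their theorem on
weight filtrations.
\end{abstract}

\section{Introduction}\label{sec:1}

Milnor fibers of meromorphic functions go back to Gusein-Zade, Luengo
and Melle-Hern\'andez \cite{GLM1}, who computed their monodromy zeta
functions. A zeta function is an alternating product over all degrees,
so it does not determine the eigenvalues in any one degree. In
\cite{NT} Nguyen and Takeuchi removed this difficulty for the
eigenvalues $\lambda \neq 1$. They proved that for isolated
singularities such eigenvalues occur only in the middle degree, and
they asked for a purely geometric proof. The aim of this paper is to
give one.

Let us fix the notation. Let $P$ and $Q$ be non-zero holomorphic
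germs at the origin of $X=\CC^n$ with $P(0)=Q(0)=0$, and put
\begin{equation}
f=\frac{P}{Q}, \qquad I(f)=P^{-1}(0)\cap Q^{-1}(0).
\end{equation}
For $0<\eta\ll\e\ll 1$ let $B=\{|x|<\e\}\subset X$,
$D=\{|t|<\eta\}\subset\CC$ and $D^*=D\setminus\{0\}$. By \cite{GLM1}
the map
\begin{equation}\label{eq:fib}
f\colon (B\setminus Q^{-1}(0))\cap f^{-1}(D^*)\longrightarrow D^*
\end{equation}
is a locally trivial fibration. Its fiber $F_0$ is the Milnor fiber of
$f$ at the origin. We write $\Phi_{j,0}$ for the monodromy on its
$j$-th cohomology group, and $H^j(F_0;\CC)_\lambda$ for the generalized
$\lambda$-eigenspace. The main theorem of \cite{NT} reads as follows.

\begin{theorem}[Nguyen-Takeuchi {\cite[Theorem 1.2]{NT}}]\label{thm:NT}
Suppose that, away from the origin, the hypersurfaces $P^{-1}(0)$ and
$Q^{-1}(0)$ are smooth and meet transversally. Then
\begin{equation}
H^j(F_0;\CC)_\lambda=0 \qquad (\lambda\neq 1,\ j\neq n-1).
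\end{equation}
\end{theorem}

As in \cite{NT}, smoothness refers to the given equations $P$ and $Q$
(otherwise $x_1^2/x_2^2$ would be a counterexample). So the hypothesis
implies that on a punctured neighborhood of the origin
\begin{equation}\label{eq:T}
dP\neq 0 \ \text{ along } P^{-1}(0), \qquad
dP\wedge dQ\neq 0 \ \text{ along } I(f).
\end{equation}
Theorem \ref{thm:NT} is therefore contained in the following result.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:T} holds, and let $\Lambda$ be $\ZZ$ or $\CC$.
Then $H^j(F_0;\Lambda)=0$ for $j>n-1$, and $\Phi_{j,0}$ is the identity
of $H^j(F_0;\Lambda)$ for $j<n-1$.
\end{theorem}

The proof in \cite{NT} constructs a nearby cycle functor for
meromorphic functions, shows that it preserves perversity and commutes
with proper direct images, and finds the support of its $\lambda$-part
on a resolution of singularities (see \cite[Section 10]{Tak1} for a
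survey and \cite{Tak2} for a recent use of this method). We argue on
$F_0$ itself. Near the boundary of $B$ the fibration \eqref{eq:fib}
extends over $0\in D$, so it has no monodromy there. By Morse theory
for the function $|x|^2$, a cohomology class of $F_0$ of degree $<n-1$
is determined by its restriction to that region. Hence it is invariant.

The tools are classical. The index estimate is that of Andreotti-Frankel
\cite{AF}, used for singular points by Milnor \cite{Mil2} and for
families of hypersurfaces by L\^e-Ramanujam \cite{LR}. The description
of $F_0$ as a member of the pencil $P-tQ$ with the cone $I(f)$ removed
was used in \cite[Theorem 2]{GLM2} to compute its Euler characteristic.
Siersma-Tib\u{a}r \cite{ST} used the same pencil to study the vanishing
cycles of $f$. For holomorphic functions, the idea of controlling the
Milnor cohomology of low degree from the link appears, in terms of
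perverse sheaves, in Dimca-Saito \cite{DS}.

The second theorem announced in the introduction of \cite{NT} concerns
the remaining degree $n-1$, in the case where $P$ and $Q$ are
polynomials.

\begin{definition}[{\cite[Definition 1.3]{NT}}]\label{def:pl}
The rational function $f$ is polynomial-like if there is a proper
morphism $\pi\colon\tl X\to X$ from a smooth variety, which is an
isomorphism over $X\setminus\{0\}$, such that $\pi^{-1}(0)$ and
$\pi^{-1}(P^{-1}(0)\cup Q^{-1}(0))$ are normal crossing divisors and
$f\circ\pi$ has positive order along every component of $\pi^{-1}(0)$.
\end{definition}

\begin{theorem}[Nguyen-Takeuchi {\cite[Theorem 1.4]{NT}}]\label{thm:wt}
Let $f$ be a polynomial-like rational function satisfying the
hypothesis of Theorem \ref{thm:NT}, and let $\lambda\neq 1$. Then on
$H^{n-1}(F_0;\CC)_\lambda$ the weight filtration agrees with the
monodromy filtration of $\Phi_{n-1,0}$ centered at $n-1$.
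\end{theorem}

We reprove this too. The idea is again that a family which extends over
a disk has no monodromy, but now the disk is centered at $t=\infty$.
One change of coordinates then replaces the towers of blow-ups of
\cite[Proposition 2.6]{NT}.

Sections \ref{sec:2} and \ref{sec:3} contain the proof of Theorem
\ref{thm:main}, and Section \ref{sec:4} that of Theorem \ref{thm:wt}.

\section{Submanifolds and fibrations in a punctured ball}\label{sec:2}

In this section we prove two lemmas about the spherical shell
\begin{equation}
A=\{x\in X \mid \e/2<|x|<\e\}\subset B.
\end{equation}
Here and in the next section, cohomology has coefficients in $\Lambda$.

\begin{lemma}\label{lem:morse}
Let $V$ be a closed complex submanifold of $B\setminus\{0\}$ of pure
dimension $m$. Then the restriction $H^j(V)\to H^j(V\cap A)$ is
injective for $j<m$.
\end{lemma}

\begin{proof}
The function $\rho=|x|^2\colon V\to(0,\e^2)$ is proper and strictly
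plurisubharmonic. Put $V_c=\{\rho\geq c\}$. Fix a regular value
$a\in(\e^2/4,\e^2)$, and let $b\in(0,a)$ be another regular value. By a
$C^2$-small perturbation supported in the interior of the compact
manifold $\{b\leq\rho\leq a\}$, we change $\rho$ into a strictly
plurisubharmonic Morse function $\rho'$ on this manifold.

At a critical point, the Hessian $h$ of $\rho'$ satisfies
$h(v,v)+h(iv,iv)>0$ for $v\neq 0$. If $h$ is negative definite on a
real subspace $L$, then $L\cap iL=0$, and so $\dim_\RR L\leq m$. Thus
every critical point of $-\rho'$ has index $\geq m$. Up to homotopy,
$V_b$ is therefore obtained from $V_a$ by attaching cells of dimension
$\geq m$ (see \cite[\S 3]{Mil1}), and $H_j(V_b,V_a;\ZZ)=0$ for $j<m$.

Taking the inductive limit as $b\to 0$ and using the universal
coefficient theorem, we get $H^j(V,V_a)=0$ for $j<m$. So
$H^j(V)\to H^j(V_a)$ is injective. Since $V_a\subset A$, this map
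factors through $H^j(V\cap A)$.
\end{proof}

From now on we assume \eqref{eq:T} and put
$Z=(I(f)\cap B)\setminus\{0\}$. As usual, $\e$ is taken so small that
\eqref{eq:T} holds on $\overline B\setminus\{0\}$ and that the spheres
$|x|=r$, $0<r\leq\e$, are transversal to the manifolds
$P^{-1}(0)\setminus\{0\}$ and $I(f)\setminus\{0\}$ (see
\cite[\S 2]{Mil2} and, for analytic sets, \cite[Chapter 2]{Loo}). In
particular $|x|\colon Z\to(0,\e)$ is a proper submersion, hence a
trivial fibration, and
\begin{equation}\label{eq:cone}
H^j(Z)\simto H^j(Z\cap A) \qquad (j\in\ZZ).
\end{equation}

\begin{lemma}\label{lem:shell}
For small $\eta$, the map
$f\colon (A\setminus Q^{-1}(0))\cap f^{-1}(D)\to D$
is a trivial fibration over the whole disk $D$.
\end{lemma}

\begin{proof}
For $t=0$ the map $x\mapsto(P(x)-tQ(x),|x|)\in\CC\times\RR$ is a
submersion at every point of $\overline A\cap\{P=tQ\}$. As
$\overline A$ is compact, this remains true for all $t\in D$ if $\eta$
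is small. Hence
\begin{equation}
W=\{(x,t)\in A\times D \mid P(x)=tQ(x)\}
\end{equation}
is a manifold, and $(|x|,t)\colon W\to(\e/2,\e)\times D$ is a proper
submersion. Its restriction to the closed submanifold
$W'=(Z\cap A)\times D$ is a submersion as well. So the coordinate
vector fields of the base lift to vector fields on $W$ tangent to $W'$.
Their flows trivialize the pair $(W,W')$ over $(\e/2,\e)\times D$
(Ehresmann's theorem for pairs). In particular $W\setminus W'$ is
trivial over $D$. But $W\setminus W'=W\cap\{Q\neq 0\}$ is the graph of
the map in the statement.
\end{proof}

\section{Milnor monodromies outside the middle degree}\label{sec:3}

In this section we deduce Theorem \ref{thm:main}, and with it Theorem
\ref{thm:NT}, from the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Sard's theorem we may take for $F_0$ the fiber of \eqref{eq:fib}
over a regular value $t\in D^*$. Put
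\begin{equation}
V=\{x\in B\setminus\{0\} \mid P(x)=tQ(x)\}=F_0\sqcup Z.
\end{equation}
Along $F_0$ we have $d(P-tQ)=Q\,df\neq 0$, and along $Z$ we have
$d(P-tQ)\wedge dQ=dP\wedge dQ\neq 0$. So $V$ is a closed complex
submanifold of $B\setminus\{0\}$ of dimension $n-1$, and $Z$ is a
smooth (possibly empty) hypersurface of $V$.

The map $x\mapsto(x,1/Q(x))$ embeds $F_0$ as a closed submanifold of
$B\times\CC$, so $F_0$ is Stein. A Stein manifold of dimension $n-1$
has the homotopy type of a CW complex of dimension $\leq n-1$
(\cite{AF}, \cite[\S 7]{Mil1}). This settles the case $j>n-1$.

Let $j<n-1$. The Gysin sequences of $Z\subset V$ and of
$Z\cap A\subset V\cap A$ form a commutative diagram with exact rows
\begin{equation*}
\begin{CD}
H^{j-2}(Z) @>>> H^j(V) @>>> H^j(F_0) @>>> H^{j-1}(Z)\\
@VVV @VVV @VVV @VVV\\
H^{j-2}(Z\cap A) @>>> H^j(V\cap A) @>>> H^j(F_0\cap A)
@>>> H^{j-1}(Z\cap A).
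\end{CD}
\end{equation*}
The outer vertical arrows are bijective by \eqref{eq:cone}, and the
second one is injective by Lemma \ref{lem:morse}. By the four lemma,
$H^j(F_0)\to H^j(F_0\cap A)$ is injective. This map is induced by an
inclusion of fibrations over $D^*$, so it commutes with the
monodromies. By Lemma \ref{lem:shell} the monodromy of its target is
the identity. Hence $\Phi_{j,0}=\id$.
\end{proof}

\begin{example}
The eigenvalue $1$ does occur below the middle degree. Let $n=3$, and
let $P$ and $Q$ be quadratic forms defining two smooth conics in
$\mathbb{P}^2$ which meet in four distinct points. Then $F_0$ is a
bundle of punctured disks over the smooth conic $\{P=tQ\}$ with these
points removed. The bundle is oriented and its base is an open surface,
so it is trivial. Thus $F_0$ is homotopy equivalent to
$S^1\times(S^1\vee S^1\vee S^1)$, and $H^1(F_0;\ZZ)\simeq\ZZ^4$. In
particular, the homotopy type $S^1\vee(S^{n-1}\vee\cdots\vee S^{n-1})$
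suggested for $F_0$ in the introduction of \cite{Tak2} requires more
than the hypothesis of Theorem \ref{thm:NT}.
\end{example}

\section{Weight filtrations for rational functions}\label{sec:4}

In this section we prove Theorem \ref{thm:wt}. Let $P$ and $Q$ be
polynomials satisfying the hypothesis of Theorem \ref{thm:NT}. We first
recall from \cite[Section 4]{NT} the mixed Hodge structure to which the
theorem refers. Put $U=X\setminus Q^{-1}(0)$ and let
$i_f\colon U\hookrightarrow X\times\CC_t$ be the graph embedding of
$f$. For the usual nearby cycle functor $\psi_t$ we have
\begin{equation}\label{eq:stalk}
H^j\psi_t(Ri_{f*}\QQ_U)_0\simeq H^j(F_0;\QQ),
\end{equation}
compatibly with the monodromies. Indeed, the left side is by definition
the inductive limit, over $\e$ and $\eta$, of the cohomology of the
pull-back of \eqref{eq:fib} to the universal covering of $D^*$. This
space is homotopy equivalent to $F_0$. The transition maps are
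bijective for $0<\eta\ll\e\ll 1$, because the proof of Lemma
\ref{lem:shell} trivializes the fibers in the radial direction too.

Since $i_f$ is an affine embedding, we have mixed Hodge modules
\begin{equation}
M_!=i_{f!}\QQ_U^H[n], \qquad M_*=i_{f*}\QQ_U^H[n], \qquad
M={\rm Im}(M_!\to M_*)
\end{equation}
on $X\times\CC$. Let $\psi_{t,\neq 1}$ be the direct summand of
$\psi_t$ for the eigenvalues other than $1$, and let
$\psi^H_{t,\neq 1}$ be the functor on mixed Hodge modules which lifts
$\psi_{t,\neq 1}[-1]$. The mixed Hodge structure on
$H^{n-1}(F_0;\QQ)_{\neq 1}$ is defined, through \eqref{eq:stalk}, as
the degree $0$ cohomology of the restriction of $\psi^H_{t,\neq 1}M_*$
to the origin. We use the following general facts of M.~Saito's theory
(\cite[\S 5.1]{Sa1}, \cite[\S 2 and \S 4.5]{Sa2}).
\begin{enumerate}
\item[(a)] The functor $\psi^H_{t,\neq 1}$ is exact, and the forgetful
functor from mixed Hodge modules to perverse sheaves is exact and
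faithful.
\item[(b)] The intermediate extension $M$ of $\QQ^H_U[n]$ is pure of
weight $n$.
\item[(c)] On the nearby cycles of a pure module of weight $n$, the
weight filtration $W$ is the monodromy filtration centered at $n-1$.
That is, if $N$ is the logarithm of the unipotent part of the
monodromy, then $NW_k\subset W_{k-2}$ for all $k$, and
$N^k\colon{\rm Gr}^W_{n-1+k}\to{\rm Gr}^W_{n-1-k}$ is an isomorphism
for $k\geq 0$ (Tate twists are omitted).
\end{enumerate}
We also use an elementary remark. Let $\pr\colon X\times\CC\to X$ be
the projection. For a constructible complex $\G$ on $X$ we have
$\psi_t(\pr^{-1}\G)\simeq\G$ with trivial monodromy. As $\psi_t$
depends only on the restriction to $t\neq 0$, for a complex $\K$ on
$X\times\CC$ we get
\begin{equation}\label{eq:const}
\K\simeq\pr^{-1}\G \ \text{ on } X\times\CC^*
\quad\Longrightarrow\quad \psi_{t,\neq 1}\K\simeq 0.
\end{equation}
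The same holds locally, in any coordinate system containing $t$.

\begin{lemma}\label{lem:supp}
The complex $\psi_{t,\neq 1}(Ri_{f*}\QQ_U)$ vanishes on
$B\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $x\in B\setminus\{0\}$. The graph of $f$ is
$\{P-tQ=0,\ Q\neq 0\}$. If $P(x)\neq 0$, it is empty near $(x,0)$. If
$P(x)=0$, then by \eqref{eq:T} the functions $t$ and $P-tQ$, together
with $Q$ in case $Q(x)=0$, are part of a coordinate system at $(x,0)$.
In these coordinates the graph is the product of a fixed set with the
$t$-axis, and \eqref{eq:const} applies.
\end{proof}

The next statement, and the plan of deducing Theorem \ref{thm:wt} from
it, are taken from \cite[Proposition 4.2]{NT}. The proof is different.

\begin{proposition}\label{prop:clean}
If $f$ is polynomial-like, then the morphism
$\psi_{t,\neq 1}(i_{f!}\QQ_U)\to\psi_{t,\neq 1}(Ri_{f*}\QQ_U)$ is an
isomorphism near the origin.
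\end{proposition}

\begin{proof}
We replace $X$ by $B$. Let $\iota\colon\Gamma\hookrightarrow
X\times\CC_s$ be the inclusion of the graph of $1/f$,
\begin{equation}
\Gamma=\{(x,s) \mid P(x)\neq 0,\ Q(x)=sP(x)\}.
\end{equation}
It is a closed subset of $(X\setminus P^{-1}(0))\times\CC$. So the cone
$\K$ of $\iota_!\QQ_\Gamma\to R\iota_*\QQ_\Gamma$ is the restriction
of $R\iota_*\QQ_\Gamma$ to $P^{-1}(0)\times\CC$, extended by zero. On
$X\times\CC^*$ the substitution $t=1/s$ identifies $\Gamma$ with the
graph of $f$, and $\K$ with the cone of $i_{f!}\QQ_U\to Ri_{f*}\QQ_U$.
By \eqref{eq:const} it suffices to show that $\K$ is a pull-back from
$X$.

Take $\pi$ as in Definition \ref{def:pl} and put
$E=\pi^{-1}(P^{-1}(0))$. As $\pi$ is an isomorphism outside $E$, the
map $\iota$ lifts to an embedding
$\tl\iota\colon\Gamma\hookrightarrow\tl X\times\CC$. The function
$f\circ\pi$ has positive order along every component of $E$, a simple
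pole along the proper transform of $Q^{-1}(0)$, and no other zero or
pole. This proper transform is smooth: by the normal crossing
condition, two local branches of it would meet outside $\pi^{-1}(0)$,
whereas $Q^{-1}(0)\setminus\{0\}$ is smooth. So at any $p\in E$ there
are coordinates $y_1,\ldots,y_n$ centered at $p$ such that
\begin{equation}
E=\{y_1\cdots y_k=0\}, \qquad f\circ\pi=\frac{y^a}{q}, \qquad
y^a=y_1^{a_1}\cdots y_k^{a_k}
\end{equation}
with $k\geq 1$ and all $a_i>0$, where either $q$ is a unit, or $k<n$
and $q=y_n$. In this chart
$\tl\iota(\Gamma)=\{y_1\cdots y_k\neq 0,\ q=sy^a\}$.

If $q$ is a unit, the closure of this set does not meet the line
$\{p\}\times\CC$. If $q=y_n$, we replace the coordinate $y_n$ on
$\tl X\times\CC$ by
\begin{equation}
w=y_n-sy^a.
\end{equation}
The line $\{p\}\times\CC$ is still the $s$-axis, and
$\tl\iota(\Gamma)$ becomes $\{y_1\cdots y_k\neq 0,\ w=0\}$, which does
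not involve $s$. In both cases the cohomology sheaves of
$R\tl\iota_*\QQ_\Gamma$ are locally constant on the whole line
$\{p\}\times\CC$, including the point $s=0$.

Since $\CC$ is contractible, a bounded complex on $E\times\CC$ whose
cohomology sheaves are locally constant on every line $\{p\}\times\CC$
is a pull-back from $E$ (see \cite[Proposition 2.7.8]{KS}). Hence
$(R\tl\iota_*\QQ_\Gamma)|_{E\times\CC}$ is the pull-back of a complex
$\G$ on $E$. By proper base change for $\pi\times\id$, we conclude that
$\K\simeq\pr^{-1}R(\pi|_E)_*\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wt}]
By (a) we have a surjection followed by an injection
\begin{equation}
\psi^H_{t,\neq 1}M_!\twoheadrightarrow\psi^H_{t,\neq 1}M
\hookrightarrow\psi^H_{t,\neq 1}M_*.
\end{equation}
Near the origin the composite is an isomorphism by Proposition
\ref{prop:clean}, and so the second arrow is one too. By (b) and (c),
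the weight filtration of $\psi^H_{t,\neq 1}M_*$ is there the monodromy
filtration centered at $n-1$.

By Lemma \ref{lem:supp}, this module vanishes on a punctured
neighborhood of the origin. Near the origin it is therefore the direct
image of its restriction to that point, which is the mixed Hodge
structure $H^{n-1}(F_0;\QQ)_{\neq 1}$, with the same $W$ and $N$. This
proves the assertion for the sum of the spaces
$H^{n-1}(F_0;\CC)_\lambda$ with $\lambda\neq 1$. Each summand is stable
under $N$, and the monodromy filtration of a direct sum is the direct
sum of the monodromy filtrations. So the assertion holds for each
$\lambda\neq 1$.
\end{proof}

\end{document}
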